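\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Example}[Def]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tP}{\tilde{\Phi}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Bosons in the Lowest Landau Level]{Bosons in the Lowest Landau Level: Particle Transport, Light Cone and Infinite-Volume Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

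\begin{document}

\begin{abstract}
We study interacting bosons in the lowest Landau level at positive density.
The pair interaction is short-ranged and Euclidean invariant, of any sign and strength, and a bounded external potential is allowed.
An operator estimate for the transport of particles is proved, uniformly in their number.
It shows that the local density grows at most quadratically in time, a rate which is optimal in this class of Hamiltonians.
We deduce a Lieb-Robinson bound with light cone of radius~$t^{3+\varepsilon}$
and construct the dynamics in the thermodynamic limit for all times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A rapidly rotating gas of bosonic atoms is described by particles in the lowest Landau level of the plane
(see the review~\cite{cooper}, and~\cite{lsy} or~\cite{yang} for its ground states and its time evolution).
The kinetic energy is constant on this level, and all motion comes from the pair interaction and the external potential.
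For~$N$ particles the Hamiltonian is a bounded operator, but its norm grows like~$N^2$.
For states which fill the plane at positive density, such as vortex lattices, one is thus led to three questions.
How quickly can bosons accumulate? How quickly can a signal travel? Does the dynamics have a thermodynamic limit?

For fermions the density is bounded by the exclusion principle. Bachmann and De Nittis~\cite{bachmann}
proved a Lieb-Robinson bound~\cite{lr} for interacting fermions in a Landau level and constructed their infinite-volume dynamics.
For bosons, much is known about Hamiltonians of Bose-Hubbard type, beginning with~\cite{schuch, ks, fls, yin}.
Kuwahara, Vu and Saito~\cite{kvs} showed that, up to logarithms, particles move with finite speed, whereas
signals obey a light cone of radius~$t^D$ in dimension~$D$. Simpler proofs and extensions are given
in~\cite{lemmrub, elgart, rsk}, and the infinite-volume dynamics is treated in~\cite{dll}.
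In all these works the interaction commutes with the local particle numbers, so that particles are moved only by a quadratic hopping term.
Kuwahara, Vu and Saito ask under which conditions there is a speed limit for
interactions of the general form~$a^* a^* a\, a$, and they point out that low initial density alone is not enough~\cite[Discussion]{kvs}.
Such terms are treated in~\cite{moebus} in the presence of strong dissipation.
Light cones for the lattice~$\phi^4$ model, whose quartic term is confined to single sites, are obtained in~\cite{phi4}.

The lowest Landau level is a basic example for this question, because there the quartic term itself moves the particles.
We show that {\em Euclidean invariance of the interaction is sufficient}, and we answer the three questions above.
No smallness, repulsivity or stability of the interaction is assumed, and the initial state need not be stationary or translation invariant.
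To our knowledge, neither a light cone nor an infinite-volume dynamics was known for this system, even for the contact interaction.

The difficulty is seen by counting powers. A cluster of~$n$ bosons evolves at a rate of order~$n$.
A disk of radius~$r$ contains about~$r^2$ bosons, which could all gather in one cluster.
An estimate of the flux in terms of the available particles, as in the classical theory of Fritz and Dobrushin~\cite{fritz},
then suggests a speed of order~$r^2$, which would allow particles to arrive from infinity in finite time.
What prevents this is a conservation law. Number the orbitals about a point by their angular momentum~$m$,
so that the $m^{\text{th}}$ orbital lies near the circle of radius~$\sqrt{m}$, and let~$n_m$ be their occupation numbers.
The interaction conserves both~$\sum n_m$ and~$\sum m\, n_m$. Hence it changes the quantity
\[ U_s = \sum_m (s-m)_+\: n_m \]
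only through collisions in a layer of unit thickness around the circle of radius~$\sqrt{s}$.
The number of particles in this layer is a second difference of~$U_s$ in~$s$. Formally, this gives
\begin{equation} \label{formal}
|\partial_t U| \;\lesssim\; s^{3/2}\, (\partial_s^2 U)^2 + s^{1/2}\, \partial_s U \:,
\end{equation}
where the last term is due to the external potential. This inequality has a comparison principle:
where~$U$ touches a smooth barrier from below, the layer contains few particles, no matter how dense the gas is elsewhere.

Our main task is to turn this heuristic argument into an operator inequality.
We bound the flux through the layer in Lemma~\ref{lemmaflux} and the density near points of contact in Lemma~\ref{lemmacontact}.
A sum of exponentials then takes the place of the maximum over~$s$.
The result is Theorem~\ref{thmtransport}, an estimate in operator norm which holds for any number of particles.
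For states of bounded density it implies that the number~$N_{z,r}$ of particles in the orbitals within distance~$r \geq 1$ of~$z$ satisfies
\[ \la \Psi_t, N_{z,r}^k\, \Psi_t \ra \leq C_k\: (r+|t|)^{2k} \qquad \text{for all~$k$} \]
(Theorem~\ref{thmdensity}). This is the bound one would get if particles moved with finite speed.
The power of~$t$ cannot be lowered (Proposition~\ref{prpsharp}).
Next we approximate the evolution by that of a bounded Hamiltonian.
This shows that commutators of local observables decay faster than any power of their distance,
once this distance exceeds~$(1+|t|)^{3+\varepsilon}$ (Theorem~\ref{thmcone}).
Finally, if a sequence of states of uniformly bounded density converges, then so do the evolved states,
and we obtain a one-parameter group on the limit states (Theorem~\ref{thmlimit}).

Several ingredients have earlier counterparts. Cutting off a conservation law of a nonlocal equation, so that the flux
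is carried by a layer, is the basis of the energy estimates in~\cite{df}; moving cutoffs for bosons are used in~\cite{fls}.
Inequality~\eqref{formal} is of the type satisfied by the twice integrated solution of the porous medium equation,
for which comparison arguments and critical growth classes are classical~\cite{bcp, vazquez}.
Nonlinear diffusion for classical particles with conserved center of mass is studied in~\cite{han}.
The route from density bounds to a light cone by truncation is that of~\cite{kvs, dll}, and our bound for the truncated
Hamiltonian is a variant of the method for Weyl operators in~\cite{nrss}.
The new step is the comparison principle for the many-body evolution.

Section~\ref{secprelim} introduces the model. The transport of particles is estimated in Section~\ref{sectransport}
and that of signals in Section~\ref{secsignal}. Section~\ref{seclimit} treats the thermodynamic limit,
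and Section~\ref{secoutlook} collects the questions which remain open.

\section{Preliminaries} \label{secprelim}
\subsection{The Lowest Landau Level}
Let~$\mu$ be the Lebesgue measure on~$\C$ divided by~$\pi$, and let~$\D_r$ be the disk of radius~$r$ about the origin.
The {\em lowest Landau level} is the closed subspace~$\h \subset L^2(\C, \mu)$ with orthonormal basis
\[ e_m(x) = \frac{x^m}{\sqrt{m!}}\: e^{-|x|^2/2} \:, \qquad m \in \N_0 \:. \]
Its orthogonal projection is denoted by~$\Pi$. The magnetic translations
\[ (T_z f)(x) = e^{i \im(x \bar{z})} f(x-z) \]
act unitarily on~$\h$. The angular momentum about~$z$ is~$L_z = T_z L T_z^*$, where~$L e_m = m\, e_m$.
The coherent states~$\varphi_x = T_x e_0$ satisfy
\[ \la \varphi_x, f \ra = f(x) \:, \qquad |\la \varphi_x, \varphi_y \ra| = e^{-|x-y|^2/2} \:, \qquad
\int |\varphi_x \ra \la \varphi_x| \: d\mu(x) = 1 \:. \]

Let~$\F$ be the bosonic Fock space over~$\h$. We write~$a(f)$, $a^*(f)$ for the annihilation and creation operators,
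$a_x = a(\varphi_x)$, and~$\dG(S) = \sum_j S_j$ for the second quantization of a one-particle operator.
The field operators and the Weyl operators are
\[ \Phi(f) = a(f) + a^*(f) \qquad \text{and} \qquad B(f) = e^{i \Phi(f)} \:. \]
By a {\em state vector} we mean a vector of norm at most one. A density matrix on~$\F$ is represented by a
vector in~$\F \otimes \F$, with all operators acting on the first factor. We suppress the second factor,
so that our statements include mixed states.

\subsection{The Hamiltonian}
On the $N$-particle sector we consider
\begin{equation} \label{Hdef}
H = \sum_{j=1}^N V_j + \sum_{1 \leq i<j \leq N} W_{ij} \:.
\end{equation}
Here~$V$ and~$W$ are bounded self-adjoint operators on~$\h$ and~$\h \otimes \h$, and~$W$ commutes with the exchange of the factors.
Extended by zero to~$L^2$, they have the integral kernels
\[ V(x_1,x_2) = \la \varphi_{x_1}, V \varphi_{x_2} \ra \:, \qquad
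W(x_1, \ldots, x_4) = \la \varphi_{x_1} \otimes \varphi_{x_2}, W\, \varphi_{x_3} \otimes \varphi_{x_4} \ra \:. \]
Let~$d(\mathbf{x})$ be the diameter of a tuple~$\mathbf{x}$ of points. The following assumptions are in force throughout the paper:
\begin{itemize}
\item[(A)] There are~$J, \gamma>0$ such that~$|V(\mathbf{x})|, |W(\mathbf{x})| \leq J\, e^{-\gamma\, d(\mathbf{x})}$.
\item[(B)] $W$ commutes with~$e^{i \theta L_z} \otimes e^{i \theta L_z}$ for all~$z \in \C$ and~$\theta \in \R$.
\end{itemize}
For example, $V$ can be the compression to~$\h$ of any bounded real function, periodic or disordered.
For~$W$ one can take the compression of~$w(x-y)$, where~$w$ is a rotation-invariant signed measure with~$\int e^{\gamma |x|}\, d|w| < \infty$.
This includes the contact interaction~$w = g\, \delta$ for every~$g \in \R$.
Finite real linear combinations of Haldane pseudopotentials are also allowed.

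The direct sum of the operators~\eqref{Hdef} is self-adjoint on~$\F$. We set
\[ \Psi_t = e^{-itH} \Psi \qquad \text{and} \qquad B_t(f) = e^{itH} B(f)\, e^{-itH} \:. \]
Conjugation by~$T_z$ preserves~(A) and~(B). Estimates about a point~$z$ therefore need to be proved only for~$z=0$.
Unless stated otherwise, constants depend only on~$J$, $\gamma$ and their subscripts.

\subsection{States of Bounded Density}
For~$z \in \C$ and~$r \geq 1$ we introduce the local particle number
\[ N_{z,r} = \dG \big( \one(L_z < r^2) \big) \:. \]
It counts the particles in the orbitals which fill the disk of radius~$r$ about~$z$. For fixed~$z$ these operators commute.

\begin{Def} \label{defbounded}
Let~$A=(A_k)_{k \in \N}$ be a sequence of positive numbers and~$T \geq 1$. A state vector~$\Psi$ has {\bf density bounded by~$A$ at scale~$T$} if
\[ \la \Psi, N_{z,r}^k\, \Psi \ra \leq A_k\: r^{2k} \qquad \text{for all~$k \in \N$, $z \in \C$ and~$r \geq T$} \:. \]
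If no scale is mentioned, then~$T=1$.
\end{Def} \noindent
No condition is imposed on the growth of~$A_k$ in~$k$. The definition can be checked on correlation functions.

\begin{Lemma} \label{lemmacorr}
Suppose that~$\|a_{x_1} \cdots a_{x_k} \Psi\|^2 \leq \varrho_k$ for all~$k$ and all~$x_1, \ldots, x_k \in \C$.
Then~$\Psi$ has density bounded by a sequence which depends only on~$(\varrho_k)$.
\end{Lemma}
\begin{proof}
The operator~$Q_\ell := \int_{\D_\ell} |\varphi_x \ra \la \varphi_x|\, d\mu$ is diagonal in the basis~$(e_m)$.
Under the probability measure~$|e_m|^2 d\mu$, the function~$|x|^2$ has mean~$m+1$.
Markov's inequality thus gives~$\one(L<r^2) \leq 2\, Q_{2r}$.
Taking tensor powers, we find that the $k^{\text{th}}$ factorial moment of~$N_{0,r}$ is at most~$2^k \mu(\D_{2r})^k \varrho_k = (8r^2)^k \varrho_k$.
The moments are linear combinations of the factorial moments of at most the same order.
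\end{proof}
A coherent state with wave function~$u \in \h$ satisfies the hypothesis with~$\varrho_k = \|u\|_\infty^{2k}$.
A gauge-invariant quasi-free state whose one-particle density matrix has operator norm~$\nu$ satisfies it with~$\varrho_k = k!\, \nu^k$.

\section{The Transport of Particles} \label{sectransport}
\subsection{Decomposition into Rings}
For~$j \in \N_0$ let~$P_j = \one(j \leq \sqrt{L} < j+1)$. We call the corresponding set of indices~$m$ the $j^{\text{th}}$ {\em ring}.

\begin{Lemma} \label{lemmaring}
For all tuples~$\mathbf{j}=(j_1,j_2)$ and~$\mathbf{j}=(j_1, \ldots, j_4)$, respectively,
\[ \| P_{j_1} V P_{j_2} \| \leq C e^{-\gamma\, d(\mathbf{j})/2} \:, \qquad
\| (P_{j_1} \otimes P_{j_2})\, W\, (P_{j_3} \otimes P_{j_4}) \| \leq C e^{-\gamma\, d(\mathbf{j})/2} \:. \]
\end{Lemma}
\begin{proof}
Under~$|e_m|^2 d\mu$, the variable~$r=|x|$ has the density~$2 r^{2m+1} e^{-r^2}/m!$.
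Its logarithm has second derivative at most~$-2$ and is maximal at~$r_m = \sqrt{m+1/2}$.
By Stirling's formula, the density is therefore at most~$C e^{-(r-r_m)^2}$.
Let~$\chi_l$ be the characteristic function of the annulus~$l \leq |x| < l+1$.
The~$e_m$ are orthogonal on every annulus, and so~$\|\chi_l P_j\| \leq C e^{-\gamma |l-j|}$.
Assumption~(A) and the Schur test give
\[ \| (\chi_{l_1} \otimes \chi_{l_2})\, W\, (\chi_{l_3} \otimes \chi_{l_4}) \| \leq C e^{-\gamma\, d(\mathbf{l})/2} \:. \]
We insert~$\sum_l \chi_l = 1$ four times and use~$d(\mathbf{j}) \leq d(\mathbf{l}) + \sum_i |l_i-j_i|$.
The proof for~$V$ is the same.
\end{proof}

\subsection{The Flux through a Layer}
We fix~$\tau \geq 1$ and work in a sector with a fixed number of particles.
With~$n_m = a^*(e_m)\, a(e_m)$ we set
\[ \lambda = \frac{\gamma}{16} \:, \qquad b_s = \big( s + \lceil \tau^2 \rceil \big)^{1/2} \:, \qquad U_s = \sum_{m=0}^\infty (s-m)_+\: n_m \:. \]
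For~$s \in \N_0$ we also need the weights
\[ q_s(m) = e^{-\lambda |\sqrt{m}-\sqrt{s}|} \qquad \text{and} \qquad p_s(m) = e^{-\lambda (\sqrt{m}-\sqrt{s})_+} \:, \]
which we regard as functions of~$L$. Thus~$\dG(q_s)$ counts the particles in a layer around the circle of radius~$\sqrt{s}$,
whereas~$\dG(p_s)$ also counts those inside. All these operators are diagonal in the occupation number basis.

\begin{Lemma} {\bf (flux estimate)} \label{lemmaflux}
For all~$s \in \N_0$, and uniformly in~$\tau$ and the number of particles,
\[ \pm i \big[ H, e^{\lambda U_s/b_s} \big] \leq C\, e^{\lambda U_s/b_s} \Big( \dG(p_s) + \dG(q_s)^2 \Big) \:. \]
\end{Lemma}
\begin{proof}
We have~$\lambda U_s/b_s = \dG(\phi)$ with~$\phi(m) = \lambda (s-m)_+/b_s$. Since~$\sqrt{s} \leq b_s$,
\begin{equation} \label{lip}
|\phi(m)-\phi(m')| \leq 2 \lambda\, |\sqrt{m}-\sqrt{m'}| \:.
\end{equation}
Setting~$\phi_2 = \phi \otimes 1 + 1 \otimes \phi$, we can write
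\begin{equation} \label{conj}
i \big[ H, e^{\dG(\phi)} \big] = e^{\dG(\phi)/2} \Big( \sum_j S_j + \sum_{i<j} S'_{ij} \Big)\, e^{\dG(\phi)/2}
\end{equation}
with the bounded self-adjoint operators
\[ S = i \big( e^{-\phi/2} V e^{\phi/2} - e^{\phi/2} V e^{-\phi/2} \big) \:, \qquad
S' = i \big( e^{-\phi_2/2} W e^{\phi_2/2} - e^{\phi_2/2} W e^{-\phi_2/2} \big) \:. \]
We decompose them into blocks labeled by tuples~$\mathbf{j}$ of rings, and we put~$D = d(\mathbf{j})+1$.

A block of~$S$ vanishes unless~$\min(j_1,j_2) \leq \sqrt{s}$. In that case~$p_s \geq e^{-\lambda D}$ on both rings,
and by~\eqref{lip} the oscillation of~$\phi$ over their union is at most~$2 \lambda D$.
According to Lemma~\ref{lemmaring}, the block of~$p_s^{-1/2} S\, p_s^{-1/2}$ has norm at most~$C e^{(2\lambda-\gamma/2) D}$.
The Schur test for block matrices gives~$\pm S \leq C p_s$.

By~(B), the matrix element of~$W$ between~$e_{m_1} \otimes e_{m_2}$ and~$e_{m_3} \otimes e_{m_4}$ vanishes unless~$m_1+m_2=m_3+m_4$.
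The function~$\phi$ is affine on~$\{m \leq s\}$ and on~$\{m \geq s\}$.
Hence the matrix element of~$S'$ is zero whenever all four indices lie on the same side of~$s$.
A block of~$S'$ can thus be non-zero only if
\[ \min_i j_i \leq \sqrt{s} \leq \max_i j_i + 1 \:. \]
Then~$|\sqrt{m}-\sqrt{s}| \leq D$ on all four rings, so that~$q_s \geq e^{-\lambda D}$ and~$0 \leq \phi \leq 2 \lambda D$ there.
The block of~$(q_s \otimes q_s)^{-1/2} S' (q_s \otimes q_s)^{-1/2}$ therefore has norm at most~$C e^{(4 \lambda-\gamma/2) D} = C e^{-\gamma D/4}$.
For each~$D$ there are at most~$(2D+2)^4$ such blocks. Summing their norms gives~$\pm S' \leq C\, q_s \otimes q_s$.

We insert both bounds into~\eqref{conj} and use~$\sum_{i<j} (q_s)_i (q_s)_j \leq \dG(q_s)^2$.
\end{proof}

\subsection{The Density near Points of Contact}
We compare~$U_s$ with the barrier~$\kappa\, b_s^5$, where~$\kappa>0$. For~$s \in \N_0$ let
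\[ G_s = \frac{U_s}{b_s} - \kappa\, b_s^4 \:, \qquad G^* = \max \Big\{ 0,\, \sup_{s \in \N_0} G_s \Big\} \:, \qquad Y_s = G^* - G_s \geq 0 \:. \]
These are functions of the occupation numbers. The barrier~$\kappa\, b_s^5 + G^* b_s$ lies above~$U_s$, and~$Y_s$ measures the gap between them.
The next lemma holds for every configuration of finitely many particles.

\begin{Lemma} \label{lemmacontact}
For all~$s \in \N_0$,
\[ \dG(q_s) \leq C\, (\kappa\, b_s^2 + Y_s) \qquad \text{and} \qquad \dG(p_s) \leq C\, (\kappa\, b_s^3 + Y_s) \:. \]
\end{Lemma}
\begin{proof}
We abbreviate~$b=b_s$ and~$Y=Y_s$. For all integers~$s' > -\lceil \tau^2 \rceil$,
\begin{equation} \label{barrier}
U_{s'} \leq \kappa\, b_{s'}^5 + G^* b_{s'} \:, \qquad \text{whereas} \qquad U_s = \kappa\, b^5 + (G^*-Y)\, b
\end{equation}
(for negative~$s'$ the inequality holds because~$U_{s'}=0$).
First choose~$s' = s+3b^2$. Then~$s' \geq 4s$, which implies~$U_{s'} \geq 4 U_s$, and~$b_{s'}=2b$. Hence~\eqref{barrier} gives
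\begin{equation} \label{Gstar}
G^* \leq 14\, \kappa\, b^4 + 2 Y \:.
\end{equation}

Now let~$h \geq b$ be an integer. If~$h \geq b^2/4$, then~$b_{s+2h}^2 \leq 6h$, and~\eqref{barrier} and~\eqref{Gstar} yield
\begin{equation} \label{large}
\sum_{m \leq s+h} n_m \leq \frac{U_{s+2h}}{h} \leq C \big( \kappa\, h^{3/2} + G^* h^{-1/2} \big) \leq C \big( \kappa\, h^{3/2} + Y \big) \:.
\end{equation}
If~$h \leq b^2/4$, we use the second difference
\[ U_{s+2h} + U_{s-2h} - 2 U_s = \sum_m \big( 2h - |m-s| \big)_+\: n_m \geq h \sum_{|m-s| \leq h} n_m \:. \]
On the interval~$[s-2h, s+2h]$, the function~$s' \mapsto b_{s'}$ is positive and concave, and the second derivative of~$b_{s'}^5$ is at most~$Cb$.
By~\eqref{barrier}, the second difference is therefore at most~$C \kappa b h^2 + 2 Y b$. Dividing by~$h \geq b$, we obtain
\begin{equation} \label{small}
\sum_{|m-s| \leq h} n_m \leq C \kappa\, b\, h + 2Y \:.
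\end{equation}

For~$D \in \N$, the inequality~$|\sqrt{m}-\sqrt{s}| \leq D$ implies~$|m-s| \leq 3 D^2 b$.
Applying~\eqref{large} or~\eqref{small} with~$h = \lceil 3 D^2 b \rceil$, we see that these orbitals contain at most~$C(\kappa D^3 b^2 + Y)$ particles.
Multiplying by~$e^{-\lambda (D-1)}$ and summing over~$D$ proves the first claim.
The second follows from~$p_s \leq \one(m \leq s) + q_s$ and~\eqref{large} with~$h=b^2$.
\end{proof}

\subsection{The Comparison Estimate}
The size of a configuration about~$z$ is measured by the operator
\[ K_{z,\tau} = \sup_{r \geq \tau}\: r^{-3}\, N_{z,r} \:. \]

\begin{Thm} {\bf (transport estimate)} \label{thmtransport}
There are constants~$0<c \leq 1 \leq C$, depending only on~$J$ and~$\gamma$, such that for all~$z \in \C$, $\tau \geq 1$, $\kappa \geq 1/\tau$ and~$|t| \leq c/\kappa$,
\[ \big\| \one(K_{z,\tau} > C \kappa)\: e^{-itH}\: \one(K_{z,\tau} \leq \kappa) \big\| \leq C\, e^{-c\, \kappa \tau^4} \:. \]
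The norm is the operator norm on the whole Fock space.
\end{Thm}
\begin{proof}
We may fix the particle number~$N$ and take~$z=0$. Since~$-H$ also satisfies our assumptions, we may take~$t \geq 0$.
In the definition of~$G_s$ we replace~$\kappa$ by a function~$k(t) \in [2\kappa, 4\kappa]$, to be chosen below, and set
\[ E_s = e^{\lambda G_s} \:, \qquad F = 1 + \sum_{s=0}^\infty E_s \geq e^{\lambda G^*} \:. \]
As~$U_s \leq Ns$, this series and its time derivative converge in norm.

Because~$k\, b_s \geq \kappa \tau \geq 1$, we have~$1 \leq b_s^2 \leq k\, b_s^3 \leq k^2 b_s^4$. Lemmas~\ref{lemmaflux} and~\ref{lemmacontact} therefore give
\[ i [H, E_s] \leq C\, E_s\, \big( k^2 b_s^4 + Y_s^2 \big) \:. \]
To estimate the last term we use~$E_s = e^{\lambda G^*} e^{-\lambda Y_s}$ and distinguish the cases~$Y_s \leq b_s$ and~$Y_s > b_s$. This yields
\[ E_s\, Y_s^2 \leq E_s\, b_s^2 + C F\, e^{-\lambda b_s/2} \:. \]
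The series~$\sum_s e^{-\lambda b_s/2}$ is bounded independently of~$\tau$. We conclude that
\begin{equation} \label{Fdot}
\partial_t F + i[H,F] \leq \big( C' k^2 - \lambda \dot{k} \big) \sum_s b_s^4\, E_s + C' F
\end{equation}
with a constant~$C'$. We choose~$k(t) = 2\kappa + 16\, C' \kappa^2\, t/\lambda$.
If~$c \leq \lambda/(8C')$ and~$t \leq c/\kappa$, then~$k \leq 4 \kappa$, and the bracket in~\eqref{Fdot} is non-positive. Hence
\begin{equation} \label{gronwall}
\la \Psi_t, F(t)\, \Psi_t \ra \leq e^{C' t}\, \la \Psi, F(0)\, \Psi \ra \:.
\end{equation}

It remains to compare~$F$ with~$K := K_{0,\tau}$. If~$K \leq \kappa$, then~$U_s \leq s\, N_{0,b_s} \leq \kappa\, b_s^5$.
At time zero it follows that~$G_s \leq -\kappa\, b_s^4 \leq -b_s^3$, and so~$F(0) \leq C$.
If, on the other hand, $K > 5 \cdot 6^{5/2}\, \kappa$, then~$N_{0,r} > 5 \cdot 6^{5/2}\, \kappa\, r^3$ for some~$r \geq \tau$.
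For~$s = 2 \lceil r^2 \rceil$ we have~$b_s^2 \leq 6 r^2$ and~$U_s \geq r^2 N_{0,r} \geq 5 \kappa\, b_s^5$.
Thus~$G_s \geq \kappa\, b_s^4$ and~$F(t) \geq e^{\lambda \kappa \tau^4}$.
For a unit vector~$\Psi$ in the range of~$\one(K \leq \kappa)$, inequality~\eqref{gronwall} now gives
\[ \big\| \one(K > 5 \cdot 6^{5/2}\, \kappa)\, \Psi_t \big\|^2 \leq C\, e^{C' t - \lambda \kappa \tau^4} \:. \]
Finally, $C' t \leq C' c\, \tau \leq \lambda \kappa \tau^4/8$. Decreasing~$c$ if necessary completes the proof.
\end{proof}
The theorem allows the mean density to grow linearly with the distance from~$z$.
A gas of density~$\nu \geq 1$ corresponds to~$\kappa = \nu/\tau$. In this case the particle number in a disk of radius~$\tau$ keeps its order of magnitude
for a time of order~$\tau/\nu$. The effective speed is thus set by the {\em initial} density, although much denser clusters may form.

\subsection{Growth of the Density}
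\begin{Thm} {\bf (density bound)} \label{thmdensity}
Let~$\Psi$ have density bounded by~$A$ at scale~$T$, and let~$|t| \leq T$.
Then~$\Psi_t$ has density bounded at scale~$T$ by the sequence~$A'_k = C_k\, (1+A_{3k+1})$.
In particular, if~$\Psi$ has density bounded by~$A$, then
\begin{equation} \label{ballistic}
\la \Psi_t, N_{z,r}^k\, \Psi_t \ra \leq C_k\, (1+A_{3k+1})\: (r+|t|)^{2k}
\end{equation}
for all~$z \in \C$, $r \geq 1$ and~$t \in \R$.
\end{Thm}
\begin{proof}
Let~$r \geq T$ and~$\sigma \geq 1$. We apply Theorem~\ref{thmtransport} with~$\kappa = c/r$ and~$\tau = \sigma/\kappa \geq r$.
Since~$N_{z,r} \leq \tau^3 K_{z,\tau}$, the inequality~$N_{z,r} > C c^{-2} \sigma^3 r^2$ forces~$K_{z,\tau} > C \kappa$. Therefore
\begin{equation} \label{tail}
\big\| \one(N_{z,r} > C c^{-2} \sigma^3 r^2)\, \Psi_t \big\| \leq \big\| \one(K_{z,\tau} > \kappa)\, \Psi \big\| + C e^{-c \sigma} \:.
\end{equation}
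If~$K_{z,\tau} > \kappa$, then for some~$j \in \N$,
\[ N_{z, 2^j \tau} > \kappa\, (2^{j-1} \tau)^3 = 2^{j-3} \sigma\: (2^j \tau)^2 \:. \]
By Markov's inequality, the square of the first term on the right of~\eqref{tail} is at most
\[ \sum_{j=1}^\infty (2^{j-3} \sigma)^{-3k-1} A_{3k+1} \leq C_k\, A_{3k+1}\: \sigma^{-3k-1} \:. \]
We square~\eqref{tail} and integrate against~$\sigma^{3k-1}\, d\sigma$ over~$[1,\infty)$. This bounds the $k^{\text{th}}$ moment of~$N_{z,r}/r^2$ as claimed.
To get~\eqref{ballistic}, take~$T = r+|t|$ and use~$N_{z,r} \leq N_{z,T}$.
\end{proof}

\subsection{Is the Growth Rate Optimal?}
The power of~$t$ in~\eqref{ballistic} is already attained by free particles in a periodic potential.

\begin{Prp} \label{prpsharp}
There are a Hamiltonian satisfying {\rm(A)} and~{\rm(B)}, a sequence~$A$ and constants~$r \geq 1$, $c>0$ with the following property.
For every~$t \geq 1$ there is a unit vector~$\Psi$ with density bounded by~$A$ and~$\la \Psi_t, N_{0,r} \Psi_t \ra = c\, t^2$.
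\end{Prp}
\begin{proof}
Let~$\ell = \sqrt{2\pi}$. The unitary operators~$T_\ell$ and~$T_{i\ell}$ commute. We write them as~$e^{i k_1}$ and~$e^{i k_2}$ with spectra of~$k_1, k_2$ in~$[-\pi,\pi]$,
and we take~$V = \cos k_1 + \cos k_2$ and~$W=0$.
The joint spectral measure of~$(k_1,k_2)$ in the vector~$e_0$ has the Fourier coefficients~$e^{-\pi |j|^2}$, $j \in \Z^2$, and hence a positive density.
For a non-zero~$\chi \in C^\infty_0((-1,1))$, the vector~$f = \chi(k_1)\, \chi(k_2)\, e_0$ is therefore non-zero.
Let
\[ u = t\, e^{itV} f = t \sum_{j \in \Z^2} c_{j_1} c_{j_2}\: T_\ell^{j_1}\, T_{i\ell}^{j_2}\, e_0 \:, \qquad
c_n = \frac{1}{2\pi} \int \chi(p)\, e^{it \cos p - inp}\: dp \:. \]
Van der Corput's lemma gives~$|c_n| \leq C t^{-1/2}$, so that~$\|u\|_\infty \leq C$.
By Lemma~\ref{lemmacorr}, the coherent state~$\Psi$ with wave function~$u$ has density bounded uniformly in~$t$.
At time~$t$ it is the coherent state with wave function~$tf$. It remains to choose~$r$ with~$\one(L<r^2) f \neq 0$.
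\end{proof}

\section{The Propagation of Signals} \label{secsignal}
A vector~$f \in \h$ is said to be {\em localized at~$x$} with constant~$\Lambda$ if
\[ |f(y)| \leq \Lambda\, e^{-\gamma |y-x|} \qquad \text{for all~$y \in \C$} \:. \]
The corresponding Weyl operators~$B(f)$ are our local observables.
Let~$\mathcal{C}$ be the space of vectors for which all moments of the total particle number are finite.
It is invariant under~$e^{-itH}$, the fields and the Weyl operators.

\subsection{Estimates for the Fields}
A {\em field at~$x$} is an operator~$\Phi(\theta \varphi_x)$ with~$\theta \in \C$ and~$|\theta|=1$.

\begin{Lemma} \label{lemmafields}
Let~$\Psi \in \mathcal{C}$ have density bounded by~$A$ at scale~$T$.
\begin{itemize}
\item[\rm(i)] If~$\Phi_1, \ldots, \Phi_k$ are fields at~$x_1, \ldots, x_k$, then
\[ \| \Phi_1 \cdots \Phi_k\, \Psi \| \leq C_k\, (1+A_{2k})^{1/2}\: T^k\, \big( 1+d(\mathbf{x}) \big)^{2k} \:. \]
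\item[\rm(ii)] The vector~$B(f) \Psi$ has density bounded at scale~$T$ by a sequence whose $k^{\text{th}}$ term depends only on~$k$, $A_{2k}$ and an upper bound for~$\|f\|$.
\end{itemize}
\end{Lemma}
\begin{proof}
For~(i) we may assume that~$x_1=0$. We set
\[ \eta = \min \big\{ 1,\, T^4/(L+1)^2 \big\} \:, \qquad Z = 1 + T^{-2}\, \dG(\eta) \:, \qquad \|g\|_\eta = \|\eta^{-1/2} g\| \:. \]
Let~$a^\sharp$ stand for~$a$ or~$a^*$. From~$|g\ra \la g| \leq \|g\|_\eta^2\, \eta$ we get~$\|a^\sharp(g) \Psi\| \leq T \|g\|_\eta\, \|Z \Psi\|$.
Moreover, $[Z, a^\sharp(g)] = \pm T^{-2} a^\sharp(\eta g)$ and~$\|\eta g\|_\eta \leq \|g\|_\eta$. Hence
\begin{equation} \label{pull}
\| Z^j a^\sharp(g)\, \Psi \| \leq 2^j\, T\, \|g\|_\eta\: \| Z^{j+1} \Psi \| \:.
\end{equation}
In the vector~$\varphi_x$, the operator~$L$ is Poisson distributed with mean~$|x|^2$, so that~$\|\varphi_x\|_\eta \leq C (1+|x|)^2$.
Iterating~\eqref{pull}, we are left with estimating~$\|Z^k \Psi\|$. Since
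\[ \dG(\eta) \leq \sum_{j=0}^\infty 16^{1-j}\, N_{0, 2^j T} \:, \]
Minkowski's inequality gives~$\|Z^k \Psi\|^2 \leq C_k (1+A_{2k})$.

For~(ii), let~$P = \one(L_z<r^2)$ and~$N=N_{z,r}$. Then~$B(f)^* N B(f) = N + \Phi(g) + \|Pf\|^2$ with~$g = iPf$.
As in~\eqref{pull}, we have~$\|(N+1)^j a^\sharp(g) \Psi\| \leq 2^j \|g\|\, \|(N+1)^{j+1} \Psi\|$.
It follows that~$\|N^k B(f) \Psi\| \leq C_k (1+\|f\|)^{2k}\, \|(N+1)^k \Psi\|$, which implies the claim by the Schwarz inequality.
\end{proof}

\subsection{A Bounded Hamiltonian}
For~$R \geq 1$ we define on~$\mathcal{C}$
\begin{equation} \label{HR}
H_R = \int_{\D_R^2} V(\mathbf{x})\: a^*_{x_1} a_{x_2}\: d\mu^2 + \frac{1}{2} \int_{\D_R^4} W(\mathbf{x})\: a^*_{x_1} a^*_{x_2} a_{x_4} a_{x_3}\: d\mu^4 \:.
\end{equation}
This is the operator~\eqref{Hdef} with~$V$ and~$W$ replaced by~$Q_R V Q_R$ and~$Q_R^{\otimes 2}\, W Q_R^{\otimes 2}$, where~$Q_R$ is as in the proof of Lemma~\ref{lemmacorr}.
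Since~$Q_R \rightarrow 1$ strongly, we have~$H_R \Psi \rightarrow H \Psi$ for all~$\Psi \in \mathcal{C}$.
The identity
\[ a_x = \tfrac{1}{2} \big( \Phi(\varphi_x) + i\, \Phi(i \varphi_x) \big) \]
expresses each integrand in~\eqref{HR} as a finite sum of products of two or four fields.

We fix a real function~$\zeta \in C_0^\infty(\R)$ with~$\zeta(u)=u$ on~$[-1,1]$ and~$|\zeta(u)| \leq |u|$.
Given~$M \geq 1$, we replace every field~$\Phi$ in~$H_R$ by
\begin{equation} \label{tPhi}
\tP = M\, \zeta(\Phi/M) = M \int_\R \hat{\zeta}(\xi)\, e^{i \xi \Phi/M}\: d\xi \:,
\end{equation}
keeping the order of the factors. The resulting operator~$\tH$ is bounded. It is self-adjoint because the kernels of~$V$ and~$W$ are Hermitian.
We set~$\tB_t = e^{it\tH} B(f)\, e^{-it\tH}$.

\begin{Lemma} \label{lemmaLR}
Let~$f$ be localized at the origin with constant~$\Lambda$. Then for every field~$\Phi$ at~$x$,
\[ \big\| [\Phi, \tB_t] \big\| \leq 2 \Lambda\: e^{v M^2 |t| - \gamma |x|/4} \:, \]
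where~$v>0$ depends only on~$J$, $\gamma$ and~$\zeta$.
\end{Lemma}
\begin{proof}
The bounded operators~$X$ which preserve the domain of~$\Phi(g)$ and have a bounded commutator with it form a Banach algebra with norm~$\|X\|+\|[\Phi(g),X]\|$.
The canonical commutation relations give
\[ \big\| [\Phi(g), B(f)] \big\| = 2\, |\im \la g,f \ra| \:, \qquad [\Phi(g), \tP(h)] = 2i \im \la g,h \ra\: \zeta' \big( \Phi(h)/M \big) \:. \]
Thus the algebra contains~$B(f)$, $\tH$ and~$\tB_t$.
The supremum~$\delta(x,t)$ of~$\|[\Phi, \tB_t]\|$ over all fields at~$x$ is therefore bounded, uniformly in~$x$ and locally uniformly in~$t$.
Let~$t \geq 0$. Differentiating~$e^{i(t-s)\tH} [\Phi, \tB_s]\, e^{-i(t-s)\tH}$ in~$s$ and using the Jacobi identity, we find
\begin{equation} \label{jacobi}
\big\| [\Phi, \tB_t] \big\| \leq 2\, |f(x)| + \int_0^t \big\| [\, [\Phi, \tH], \tB_s ] \big\|\: ds \:.
\end{equation}
For a field~$\Phi_j$ at~$x_j$, the Fourier representation~\eqref{tPhi} and~$\|[e^{iu\Phi_j},X]\| \leq |u|\, \|[\Phi_j,X]\|$ show that
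\[ \|\tP_j\| \leq CM \:, \qquad \big\| [\tP_j, \tB_s] \big\| + M\, \big\| [\zeta'(\Phi_j/M), \tB_s] \big\| \leq C\, \delta(x_j,s) \:. \]
By the product rule, it follows for~$k=2$ and~$k=4$ that
\[ \big\| [\, [\Phi, \tP_1 \cdots \tP_k], \tB_s ] \big\| \leq C M^2 \sum_{i,j=1}^k e^{-|x-x_i|^2/2}\: \delta(x_j,s) \:. \]
We integrate against the kernels, using~$e^{-|x-x_i|^2/2 - \gamma d(\mathbf{x})} \leq C e^{-\gamma |x-x_j|/2 - \gamma d(\mathbf{x})/2}$. Then~\eqref{jacobi} becomes
\[ \delta(x,t) \leq 2 \Lambda\, e^{-\gamma |x|} + C M^2 \int_0^t \int_\C e^{-\gamma |x-y|/2}\: \delta(y,s)\: d\mu(y)\: ds \:. \]
Convolution with~$e^{-\gamma |x|/2}$ maps~$e^{-\gamma |x|/4}$ to a function bounded by~$C e^{-\gamma |x|/4}$.
Iterating the inequality proves the claim, the remainder tending to zero because~$\delta$ is bounded. Negative times are treated in the same way.
\end{proof}
Although the local terms of~$\tH$ have size~$M^4$, the velocity is only of order~$M^2$, which is the density at which we truncate.

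\subsection{Approximation of the Dynamics}
Given~$\varepsilon>0$, $T \geq 1$ and~$R \geq T^{3+\varepsilon}$, we choose~$M$ by
\begin{equation} \label{Mchoice}
v M^2\, T = \frac{\gamma R}{16} \:, \qquad \text{so that} \qquad \frac{T^2}{M^2} \leq C\, R^{-\varepsilon/(3+\varepsilon)} \:.
\end{equation}
There is~$R_0$, depending only on~$\varepsilon$, $\gamma$ and~$v$, such that~$M \geq T$ whenever~$R \geq R_0$.

\begin{Prp} \label{prpapprox}
Let~$f$ be localized at the origin with constant~$\Lambda$, and let~$\Psi$ have density bounded by~$A$.
Then for all~$q>0$, $|t| \leq T$ and~$R \geq \max\{T^{3+\varepsilon}, R_0\}$,
\[ \big\| \big( B_t(f) - \tB_t \big)\, \Psi \big\| \leq C\, R^{-q} \:. \]
The constant depends only on~$J$, $\gamma$, $\Lambda$, $\varepsilon$, $q$ and finitely many of the~$A_k$.
\end{Prp}
\begin{proof}
In this proof all constants may depend on the listed quantities.
Projecting onto at most~$n$ particles preserves the density bound. Letting~$n \rightarrow \infty$, we may thus assume that~$\Psi \in \mathcal{C}$.
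Let~$\Psi' = B_t(f) \Psi$, so that~$\Psi'_s = e^{-i(s-t)H} B(f)\, \Psi_t$.
By Theorem~\ref{thmdensity} and Lemma~\ref{lemmafields}~(ii), both~$\Psi_s$ and~$\Psi'_s$ have density bounded at scale~$T$ for all~$s$ between~$0$ and~$t$,
with bounds which do not depend on~$T$.
Since~$B_t(f)$ and~$\tB_t$ are unitary,
\[ \big\| (B_t(f) - \tB_t) \Psi \big\|^2 = 2 \re \big\la \Psi', (B_t(f) - \tB_t)\, \Psi \big\ra \:. \]
Differentiating~$\la \Psi'_s, \tB_{t-s} \Psi_s \ra$ in~$s$ gives
\begin{equation} \label{duhamel}
\big\la \Psi', (B_t(f) - \tB_t)\, \Psi \big\ra = i \int_0^t \big\la \Psi'_s,\, [H-\tH, \tB_{t-s}]\, \Psi_s \big\ra\: ds \:,
\end{equation}
where the commutator is a sesquilinear form on~$\mathcal{C}$. We split~$H-\tH = (H_R-\tH) + (H-H_R)$.

The first part contributes at most~$\|(H_R-\tH) \Psi_s\| + \|(H_R-\tH) \Psi'_s\|$ to the integrand. We write
\[ \Phi_1 \cdots \Phi_4 - \tP_1 \cdots \tP_4 = \sum_{j=1}^4 \tP_1 \cdots \tP_{j-1}\, (\Phi_j-\tP_j)\, \Phi_{j+1} \cdots \Phi_4 \]
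and use that~$|u-M\zeta(u/M)| \leq 2\, |u|^{k+1}/M^k$ for any~$k \in \N$.
By Lemma~\ref{lemmafields}~(i) and~$T \leq M$, each summand applied to~$\Psi_s$ or~$\Psi'_s$ has norm at most
\[ C M^4\, (T/M)^k\, \big( 1+d(\mathbf{x}) \big)^{2k+8} \:. \]
The same bound holds for the products of two fields. Integrating against the kernels and using~$M^2 \leq CR$, we obtain the bound~$C R^4\, (T/M)^k$.
In view of~\eqref{Mchoice}, this is smaller than any prescribed negative power of~$R$ if~$k$ is large.

For the second part we use that~$H_\ell \rightarrow H$ on~$\mathcal{C}$ as~$\ell \rightarrow \infty$, together with the identity of forms
\[ \big\la \Psi'_s, [\Phi_1 \cdots \Phi_4, X]\, \Psi_s \big\ra = \sum_{j=1}^4 \big\la \Phi_{j-1} \cdots \Phi_1 \Psi'_s,\: [\Phi_j, X]\, \Phi_{j+1} \cdots \Phi_4 \Psi_s \big\ra \]
for~$X = \tB_{t-s}$, and its analog for two fields. By Lemmas~\ref{lemmafields}~(i) and~\ref{lemmaLR}, these expressions are at most
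\[ C\, T^3\, \big( 1+d(\mathbf{x}) \big)^6\: e^{\gamma R/16} \sum_j e^{-\gamma |x_j|/4} \:. \]
Only tuples with~$\max_i |x_i| \geq R$ occur, and~$|x_j| \geq \max_i |x_i| - d(\mathbf{x})$.
Integration against the kernels therefore gives at most~$C T^3 e^{-\gamma R/16}$.
We insert both estimates into~\eqref{duhamel} and note that~$|t| \leq T \leq R$.
\end{proof}

\subsection{The Light Cone}
\begin{Thm} {\bf (Lieb-Robinson bound)} \label{thmcone}
Let~$f$ and~$g$ be localized at~$x$ and~$y$ with constant~$\Lambda$, and let~$\Psi$ have density bounded by~$A$.
Then for all~$\varepsilon, q>0$,
\[ \big\| [B_t(f), B(g)]\, \Psi \big\| \leq \frac{C}{|x-y|^q} \qquad \text{whenever} \qquad |x-y| \geq (1+|t|)^{3+\varepsilon} \:. \]
The constant depends only on~$J$, $\gamma$, $\Lambda$, $\varepsilon$, $q$ and finitely many of the~$A_k$. In particular, it does not depend on the number of particles.
\end{Thm}
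\begin{proof}
We may assume that~$x=0$ and~$\Psi \in \mathcal{C}$. Let~$T=1+|t|$ and~$R=|y|$. For~$R \leq R_0$ there is nothing to prove. Otherwise,
\[ \big\| [B_t(f), B(g)] \Psi \big\| \leq \big\| (B_t(f)-\tB_t)\, B(g) \Psi \big\| + \big\| (B_t(f)-\tB_t) \Psi \big\| + \big\| [\tB_t, B(g)] \big\| \:. \]
The first two terms are estimated by Proposition~\ref{prpapprox} and Lemma~\ref{lemmafields}~(ii).
The last one is at most~$\|[\Phi(g), \tB_t]\|$. Since~$g = \int g(z)\, \varphi_z\, d\mu(z)$, Lemma~\ref{lemmaLR} bounds it by
\[ 2 \Lambda\, e^{\gamma R/16} \int_\C |g(z)|\, e^{-\gamma |z|/4}\: d\mu(z) \leq C\, e^{-\gamma R/8} \:. \qedhere \]
\end{proof}

\section{The Dynamics in Infinite Volume} \label{seclimit}
Let~$\h_{\mathrm{loc}}$ be the space of all vectors which are localized at the origin with some constant.
It contains all orbitals and all coherent states. Let~$\mathfrak{A}$ be the $C^*$-algebra generated by the operators~$B(f)$ with~$f \in \h_{\mathrm{loc}}$.

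\begin{Def} \label{deflimit}
A state~$\omega$ on~$\mathfrak{A}$ is a {\bf limit state of bounded density} if there are unit vectors~$\Psi^{(n)}$, all with density bounded by the same sequence~$A$, such that
\[ \omega(X) = \lim_{n \rightarrow \infty} \la \Psi^{(n)}, X\, \Psi^{(n)} \ra \qquad \text{for all~$X \in \mathfrak{A}$} \:. \]
We call~$(\Psi^{(n)})$ an {\bf approximating sequence} and denote the set of these states by~$\mathfrak{S}$.
\end{Def} \noindent
Recall that the vectors may represent density matrices. Their particle numbers will in general tend to infinity.

\begin{Example} {\em
Let~$u$ be a bounded function of the form~$e^{-|x|^2/2}$ times an entire function, for instance a vortex lattice.
The vectors~$u_n = \Pi(\one_{\D_n} u)$ satisfy~$\|u_n\|_\infty \leq 2\, \|u\|_\infty$, and~$\la u_n, f \ra \rightarrow \int \bar{u} f\, d\mu$ for all~$f \in \h_{\mathrm{loc}}$.
By Lemma~\ref{lemmacorr}, the infinite condensate with wave function~$u$ lies in~$\mathfrak{S}$.
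So does the gauge-invariant quasi-free state with any bounded one-particle density matrix~$\Gamma \geq 0$, as one sees by approximating~$\Gamma$ by~$Q_n \Gamma Q_n$.
} \end{Example}

\begin{Thm} {\bf (thermodynamic limit)} \label{thmlimit}
Let~$\omega \in \mathfrak{S}$, and let~$(\Psi^{(n)})$ be an approximating sequence. Then for every~$X \in \mathfrak{A}$ the limit
\[ (\alpha_t \omega)(X) := \lim_{n \rightarrow \infty} \big\la \Psi^{(n)}_t, X\, \Psi^{(n)}_t \big\ra \]
exists locally uniformly in~$t \in \R$ and does not depend on the approximating sequence.
The maps~$\alpha_t$ form a one-parameter group of bijections of~$\mathfrak{S}$, and~$t \mapsto (\alpha_t \omega)(X)$ is continuous.
\end{Thm}
\begin{proof}
The Weyl operators span a dense subspace of~$\mathfrak{A}$, so it suffices to consider~$X=B(f)$. We fix~$T \geq 1$ and take~$|t| \leq T$.
By Proposition~\ref{prpapprox}, replacing~$B_t(f)$ by~$\tB_t$ changes the expectation in~$\Psi^{(n)}$ by at most~$C/R$, uniformly in~$n$ and~$t$.

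Now let~$R$ be fixed. According to~\eqref{tPhi} and the Weyl relations, $\tH$ is an integral of operators~$B(h)$ with respect to a finite complex measure~$\nu$,
where each~$h$ is a linear combination of at most four coherent states.
Expanding~$\tB_t$ in iterated commutators, we obtain
\[ \la \Psi^{(n)}, \tB_t \Psi^{(n)} \ra = \sum_{k=0}^\infty \frac{(it)^k}{k!} \int c_k\: \big\la \Psi^{(n)}, B(f+h_1+\cdots+h_k)\, \Psi^{(n)} \big\ra\: d\nu^k \:. \]
Here~$c_k$ is a function of~$f, h_1, \ldots, h_k$ with~$|c_k| \leq 2^k$ which does not depend on~$n$ or~$t$.
By dominated convergence, this expression converges as~$n \rightarrow \infty$, uniformly for~$|t| \leq T$, and its limit is determined by~$\omega$.
Letting~$R \rightarrow \infty$ shows that~$(\alpha_t \omega)(X)$ exists and depends only on~$\omega$.
As a locally uniform limit of continuous functions, it is continuous in~$t$.

By~\eqref{ballistic}, for each~$t$ the vectors~$\Psi^{(n)}_t$ have density bounded by a common sequence.
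Thus~$\alpha_t \omega \in \mathfrak{S}$, and~$(\Psi^{(n)}_t)$ is an approximating sequence for it.
Using this sequence to compute~$\alpha_s (\alpha_t \omega)$ gives~$\alpha_s \alpha_t = \alpha_{s+t}$.
\end{proof}

\section{Discussion and Outlook} \label{secoutlook}
The exponent three in Theorem~\ref{thmcone} arises from a density of order~$t^2$ acting as a velocity during a time~$t$.
We do not claim that it is optimal. Theorem~\ref{thmdensity} indicates that clusters of maximal density must be far apart, and our truncation makes no use of this.
Likewise, the example in Proposition~\ref{prpsharp} has no interaction. It leaves open whether a given non-zero interaction can produce quadratic growth of the density.

The dynamics of Theorem~\ref{thmlimit} acts on states. We have not shown that it comes from automorphisms of a quasi-local algebra.
It would be interesting to construct KMS states for it, as is done for lattice bosons in~\cite{dll}.

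Assumption~(B) enters the proofs in a single place, namely in the vanishing of the blocks of~$S'$ away from the layer in Lemma~\ref{lemmaflux}.
It gives a sufficient condition in the question of~\cite{kvs}, but we do not know a necessary one.
Natural next cases are lattice models which conserve only the dipole moment, and three-body interactions in the lowest Landau level.
For the latter, the formal inequality corresponding to~\eqref{formal} is critical at bounded density, so that a different barrier would be needed.

\end{document}
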